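\documentclass[11pt,reqno]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\proof}{\noindent{\bf Proof.~}}
\newcommand{\step}[2]{\par\smallskip\noindent$\bullet~$\textsc{Step #1. }\textit{#2 }}

\begin{document}
\title{\textbf{Nonnegative Distributional Solutions\\ of the Fast Diffusion and Filtration Equations:\\ Regularity and Uniqueness}}
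\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dahlberg and Kenig proved in 1993 that nonnegative distributional solutions of $u_t=\Delta u^m$ are continuous when $m>1$. We prove the same for the Fast Diffusion Equation, in the optimal range $(N-2)_+/N<m<1$. We also show that, for all $0<m<1$, nonnegative distributional solutions on $\RR^N$ are determined by their initial trace.

Both results come from a principle that holds for $u_t=\Delta\varphi(u)$ with any continuous nondecreasing $\varphi$. If $u\ge0$ and $\varphi(u)$ are merely locally integrable, then $u$ is locally a strong limit of classical solutions, and any two such solutions satisfy Kato's inequality. The proof uses the Green function method and a new maximum principle for the dual equation. The same tool shows that nonnegative weak dual solutions of local and nonlocal Dirichlet problems are unique, without any minimality assumption.
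\end{abstract}

\noindent{\bf Keywords. }Fast diffusion, filtration equation, very weak solutions, Weyl's lemma, Kato's inequality, Green functions, weak dual solutions.\\[1mm]
{\sc Mathematics Subject Classification}. 35K55, 35K65, 35K67, 35A02, 35B65, 35D30.

\section{Introduction}
The Filtration Equation
\begin{equation}\label{FE}\tag{FE}
u_t=\Delta\varphi(u)
\end{equation}
governs a density whose diffusivity depends on the density itself. It includes the Porous Medium Equation ($\varphi(u)=u^m$, $m>1$), the one-phase Stefan problem ($\varphi(u)=(u-1)_+$), and the Fast Diffusion Equation
\begin{equation}\label{FDE}\tag{FDE}
u_t=\Delta u^m,\qquad 0<m<1.
\end{equation}
The monographs \cite{DasK,VazLN,VazBook} describe the models and their history. Throughout the paper $\varphi:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing with $\varphi(0)=0$, the dimension is $N\ge1$, and all solutions are nonnegative.

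Equation \eqref{FE} makes sense as soon as $u$ and $\varphi(u)$ are locally integrable. For the heat equation this is enough for smoothness, by Weyl's lemma. Dahlberg-Kenig \cite{DK93} proved a nonlinear version of this fact: nonnegative distributional solutions of the Porous Medium Equation are H\"older continuous. The theory of \eqref{FDE}, instead, has been built for solutions that are known in advance to have some additional regularity. This leaves a basic question:
\begin{center}
\textit{Is a nonnegative distributional solution of \eqref{FDE} continuous,\\ and is it determined by its initial data?}
\end{center}
To the best of our knowledge both parts have remained open, for \eqref{FDE} as well as for a general $\varphi$. Set $m_c=(N-2)_+/N$. We prove the following.
\begin{enumerate}[label=(\alph*),leftmargin=22pt]\itemsep1pt
\item For every $\varphi$, distributional solutions are locally strong limits of classical ones, and they satisfy Kato's inequality (Theorems \ref{thm.approx} and \ref{thm.kato}).
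\item Distributional solutions of \eqref{FDE} are H\"older continuous when $m>m_c$, which is the optimal range (Theorem \ref{thm.bdd} and Corollary \ref{cor.weyl}).
\item For all $0<m<1$, distributional solutions of \eqref{FDE} on $\RR^N$ are determined by their initial trace (Theorem \ref{thm.cauchy}).
\item Weak dual solutions of Dirichlet problems are unique, also for nonlocal operators and for measure data (Theorem \ref{thm.wds}).
\end{enumerate}

Our starting point is the Green function method, in the form given to it for fast diffusion by Bonforte-Figalli \cite{BF}, after Pierre \cite{P82}, Bonforte-V\'azquez \cite{BV15,BV16} and Bonforte-Ibarrondo-Ispizua \cite{BII}. The Green operator $\G$ turns the Dirichlet problem into the dual equation $\partial_t\G u=-u^m$. In \cite{BF} this equation is integrated in time and combined with the B\'enilan-Crandall monotonicity. The outcome is a two-sided pointwise estimate, called there the almost representation formula.

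The integrated identity requires no regularity, and it holds for distributional solutions on almost every ball. The monotonicity is not available to us, since it is deduced from the comparison principle that we have to prove. We replace it with a maximum principle for the dual equation with integrable data. This gives again a two-sided pointwise estimate, which traps the potential of $u$ around the potential of a classical solution. One side uses $u\ge0$ and the other uses $\varphi(u)\ge0$. Neither uses convexity or homogeneity of $\varphi$.

\medskip
\noindent\textbf{Plan of the paper. }Section \ref{sec.known} fixes the concept of solution and reviews earlier results. Section \ref{sec.dual} contains the maximum principle, the almost representation formula and the proof of (a). Regularity is treated in Section \ref{sec.reg}, and uniqueness in Section \ref{sec.uniq}.

\section{Different concepts of solutions. Known VS new results}\label{sec.known}
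We always write $v=\varphi(u)$, and $\hat v=\varphi(\hat u)$ for a second solution $\hat u$.

\begin{defn}[Distributional solutions]\label{def.sol}
Let $\Omega\subset\RR^N$ be open. A function $u\ge0$ is a \emph{distributional solution} of \eqref{FE} in $(0,T)\times\Omega$ if $u,v\in L^1_\loc((0,T)\times\Omega)$ and $u_t=\Delta v$ in the sense of distributions. It has \emph{initial trace} $\mu$, a nonnegative Radon measure on $\Omega$, if $v\in L^1_\loc([0,T)\times\Omega)$ and
\begin{equation}\label{eq.int}
u(t)-\mu=\Delta\int_0^t v(s)\ds\qquad\mbox{in $\mathcal D'(\Omega)$, for a.e. $t\in(0,T)$.}
\end{equation}
When $\mu=u_0\dx$ with $u_0\in L^1_\loc(\Omega)$, we call $u_0$ the \emph{initial datum}.
\end{defn}
Since $u\ge0$, \eqref{eq.int} implies that $u(t)$ stays bounded in $L^1_\loc(\Omega)$ as $t\to0$. For a.e.\ $t_0$, the restriction of any distributional solution to $(t_0,T)$ has initial datum $u(t_0)$.

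\medskip
\noindent\textbf{Uniqueness. }Brezis-Crandall \cite{BC79} proved uniqueness on $\RR^N$ for bounded solutions with integrable difference. Pierre \cite{P82} admitted finite measures as data, for nonnegative solutions that are bounded at positive times. The classical duality method needs $u$ and $\varphi(u)$ in $L^2$, see \cite[Chapter 6]{VazBook}.

For \eqref{FDE}, Herrero-Pierre \cite{HP} constructed a solution for each $u_0\in L^1_\loc(\RR^N)$, and proved uniqueness under the condition $u_t\in L^1_\loc$. Dahlberg-Kenig \cite{DK88} proved uniqueness of continuous solutions with measure data when $m>m_c$. The closest result that we know is due to Grillo-Muratori-Punzo \cite{GMP21}, who obtained uniqueness of nonnegative distributional solutions in an $L^2_\loc$ class. Theorem \ref{thm.cauchy} has none of these restrictions.

\medskip
\noindent\textbf{Regularity. }The theorem of \cite{DK93}, see also \cite[Chapter 5]{DasK}, reads: \textit{if $m>1$ and $0\le u\in L^m_\loc$ solves $u_t=\Delta u^m$ in the sense of distributions, then $u$ is locally H\"older continuous.} Its proof also goes through potentials, but it is specific to $m>1$. Related results hold for the one-phase Stefan problem, by Andreucci-Korten \cite{AK}, and for porous media with rough weights, by Grillo-Muratori-Petitt-Simonov \cite{GMPS}. When $m<1$, the local smoothing effects of \cite{HP,DK88,DGV} concern solutions that are strong, continuous or of finite energy. They do not say whether rougher solutions exist.

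\medskip
\noindent\textbf{Weak dual solutions. }These solve the dual equation rather than \eqref{FE}, and they allow for large classes of data and operators. In \cite{BV16,BII,BF}, uniqueness is stated for the \emph{minimal} weak dual solution, which is the increasing limit of semigroup solutions. Theorem \ref{thm.wds} shows that there are no others.

\medskip
\noindent\textbf{Related problems. }Bounded distributional solutions of nonlocal equations on $\RR^N$ are studied in \cite{dTEJ,GMP20}, and unbounded solutions of fractional fast diffusion in \cite{RC,BPQ}. A weighted contraction estimate for the latter equation is stated in \cite{RC} for very weak solutions of either sign. We do not use it, and we were not able to verify the approximation step of its proof, where the test function depends on the approximating sequence. We make no claim here about sign-changing solutions.

\section{Approximation by classical solutions via duality and Green functions}\label{sec.dual}

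\subsection{A maximum principle for the dual equation}
We work in a setting that also covers nonlocal operators. Let $(X,{\rm d}x)$ be a finite measure space, let $\LL$ be a positive selfadjoint operator on $L^2(X)$, and set $J_\delta=(I+\delta\LL)^{-1}$ for $\delta>0$. We assume:
\begin{equation}\label{L}\tag{L}
\begin{gathered}
0\le J_\delta g\le1\ \mbox{ whenever }\ 0\le g\le1,\\
\G=\LL^{-1}\mbox{ is bounded on }L^2(X),\qquad \G1\in L^\infty(X).
\end{gathered}
\end{equation}
Then $\G=\lim_{\delta\to\infty}\delta J_\delta$ preserves positivity.

A bounded function $\Phi>0$ is an \emph{admissible weight} if $J_\delta\Phi\le\Phi$ for all $\delta$, and $\G\Phi\le C\Phi$. We shall use $\Phi=1$, and $\Phi$ equal to a positive eigenfunction. By symmetry, $J_\delta$ extends to a contraction of $L^1_\Phi=L^1(X,\Phi\dx)$, and $\G$ extends to a bounded operator. By density, every $g\in L^1_\Phi$ satisfies
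\begin{equation}\label{eq.res}
\G g-J_\delta\G g=\delta J_\delta g,\qquad\mbox{and}\qquad J_\delta g\to g\ \mbox{ in $L^1_\Phi$ as }\delta\to0.
\end{equation}
In particular $\G$ is injective. We call $h\in L^1_\Phi$ \emph{excessive} if $h\ge0$ and $J_\delta h\le h$ for all $\delta$. By \eqref{eq.res}, $\G g$ is excessive when $g\ge0$.

The first lemma is a variant of a lemma of Brezis-Strauss \cite{BS}.

\begin{lem}\label{lem.sign}
Let $g\in L^1_\Phi$, let $h$ be excessive, and set $D=\G g-h$. If $A$ is measurable and $\{D>0\}\subset A\subset\{D\ge0\}$, then $\int_A g\,\Phi\dx\ge0$.
\end{lem}
\proof By \eqref{eq.res}, $\delta J_\delta g=(D-J_\delta D)+(h-J_\delta h)\ge D-J_\delta D_+$. Hence
\[
\delta\int_A (J_\delta g)\,\Phi\dx\ge\int_X D_+\Phi\dx-\int_X (J_\delta D_+)\,\Phi\dx\ge0 .
\]
Divide by $\delta$ and let $\delta\to0$.\qed

At a positive maximum of a smooth function $Y$ one has $\LL Y\ge0$. The next result is the corresponding parabolic maximum principle when $\LL Y$ and $\partial_tY$ are only integrable. It needs a one-sided bound on just one of them.

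\begin{prop}[Maximum principle]\label{prop.mp}
Let $\Phi$ be an admissible weight, $Y\in W^{1,1}(0,T;L^1_\Phi)$ and $f\in L^1(0,T;L^1_\Phi)$. Assume that $\G f(t)-Y(t)$ is excessive for a.e.\ $t$, that $Y(0)\le0$, and that
\begin{equation}\label{eq.mp}
\partial_tY\le0\qquad\mbox{a.e. on }\{f>0\}.
\end{equation}
Assume also that, for some constant $M_0>0$,
\[
\mbox{either}\quad{\rm(i)}\ \ f\le M_0\Phi\ \mbox{ a.e.,}\qquad\mbox{or}\quad{\rm(ii)}\ \ \partial_tY\le M_0\Phi\ \mbox{ a.e.}
\]
Then $Y(t)\le0$ for all $t\in[0,T]$.
\end{prop}
\proof We use three steps.
\step{1}{A convex functional.} For $M>0$ let $\mathcal C_M=\{\phi:\,0\le\phi\le M\Phi\}$, and
\[
E_M(t)=\max_{\phi\in\mathcal C_M}\left\{\int_X Y(t)\,\phi\dx-\frac12\int_X\phi\,\G\phi\dx\right\}.
\]
The maximum is attained. Indeed $\mathcal C_M$ is weakly compact in $L^2$, the linear term is weakly continuous on $\mathcal C_M$ because $Y(t)\Phi\in L^1$, and the quadratic form is nonnegative.

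The function $E_M$ is nonnegative and nondecreasing in $M$. Testing with small multiples of $\Phi\,\chi_{\{Y(t)>0\}}$, we see that $E_M(t)=0$ if and only if $Y(t)\le0$. In particular $E_M(0)=0$. Moreover
\[
|E_M(t)-E_M(t')|\le M\|Y(t)-Y(t')\|_{L^1_\Phi},
\]
so $E_M$ is absolutely continuous.

Fix a time $t$ at which $E_M$ and $Y$ are differentiable and the hypotheses hold. Let $\phi$ be a maximizer at that time. The function $t'\mapsto E_M(t')-\int_X Y(t')\phi\dx$ has a minimum at $t'=t$. Together with \eqref{eq.mp}, this gives
\begin{equation}\label{eq.Eprime}
E_M'(t)=\int_X\partial_tY\,\phi\dx\le\int_{\{f\le0\}}(\partial_tY)_+\,\phi\dx .
\end{equation}

\step{2}{The maximizer almost avoids the set $\{f\le0\}$.} We claim that
\begin{equation}\label{eq.key}
\int_{\{f\le0\}}\phi\,\Phi\dx\le\int_X(f-M\Phi)_+\,\Phi\dx .
\end{equation}
Let $D=Y-\G\phi$ and $g=f-\phi$, so that $D=\G g-h$ with $h$ excessive. By maximality, $\int_X D(\phi'-\phi)\dx\le0$ for all $\phi'\in\mathcal C_M$. Therefore
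\[
\phi=M\Phi\ \mbox{ a.e. on }\{D>0\},\qquad\phi=0\ \mbox{ a.e. on }\{D<0\}.
\]
Lemma \ref{lem.sign} with $A=\{D>0\}\cup\{D=0,\ g<0\}$ yields
\[
\int_A g_-\Phi\dx\le\int_A g_+\Phi\dx=\int_{\{D>0\}}(f-M\Phi)_+\Phi\dx .
\]
On $\{f\le0,\ \phi>0\}$ we have $D\ge0$ and $g\le-\phi<0$. So this set is contained in $A$, and $\phi\le g_-$ on it. This proves \eqref{eq.key}.

\step{3}{Conclusion.} In case (i) take $M=M_0$. By \eqref{eq.key}, $\phi=0$ a.e.\ on $\{f\le0\}$, so $E_M'\le0$ and $E_M\equiv0$. In case (ii), \eqref{eq.Eprime} and \eqref{eq.key} give, for $M\ge1$,
\[
E_1(t)\le E_M(t)\le M_0\int_0^T\!\!\int_X(f-M\Phi)_+\Phi\dx\ds .
\]
The right-hand side tends to zero as $M\to\infty$, by dominated convergence.\qed

\begin{rem}\rm
Without the constraint $\phi\le M\Phi$, the maximization is the classical dual form of the obstacle problem, and $\G\phi$ is formally the least excessive majorant of $Y$. Estimate \eqref{eq.key} is then a version of the Lewy-Stampacchia inequality \cite{LS}. The constraint is what allows us to differentiate in time, although the product $\partial_tY\,\LL Y$ need not be integrable.
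\end{rem}

\subsection{Dual equation and an almost representation formula}\label{ssec.arf}
Let $u$ be a distributional solution in $(0,T)\times\Omega$ with initial datum $u_0$. Fix $T'<T$ and a ball $B_{R_0}(x_0)\Subset\Omega$. For $R<R_0$ we write
\[
B=B_R(x_0),\qquad Q=(0,T')\times B,\qquad \Sigma=(0,T')\times\partial B .
\]
In the rest of this section $\LL=-\Delta$ on $B$ with Dirichlet conditions, and $\Phi=1$. The harmonic extension $\PP$ is bounded from $L^1(\partial B)$ to $L^1(B)$. If $g\ge0$, then $\PP g$ is excessive. For smooth $g$ this follows from the classical maximum principle, and in general by density.

\begin{lem}[Dual equation]\label{lem.dual}
For a.e.\ $R\in(0,R_0)$ we have $u,v\in L^1(\Sigma)$, and
\begin{equation}\label{eq.dual}
\G u(t)+\int_0^t v\ds=\G u_0+\int_0^t\PP v\ds\qquad\mbox{in $L^1(B)$, for a.e. }t\in(0,T').
\end{equation}
\end{lem}
\proof Integrability on $\Sigma$ follows from Fubini's theorem. Mollify \eqref{eq.int} in $x$ and apply Green's representation formula to $\int_0^tv_\varepsilon\ds$. This gives \eqref{eq.dual} for the mollified functions. Since $v_\varepsilon\to v$ in $L^1((0,T')\times B_{R_0})$, along a subsequence $v_\varepsilon\to v$ in $L^1(\Sigma)$ for a.e.\ $R$. We pass to the limit using the boundedness of $\G$ and $\PP$.\qed

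\noindent\textbf{Classical approximations. }Fix such a radius. By truncation and mollification, choose $u_{0,n}\in C_c^\infty(B)$ and $g_n\in C_c^\infty(\Sigma)$, with values in $[0,n]$, such that
\[
u_{0,n}\to u_0\ \mbox{ in }L^1(B),\qquad \varphi(g_n)\to v\ \mbox{ in }L^1(\Sigma).
\]
Choose also $\varphi_n\in C^\infty(\RR)$ with $\varphi_n(0)=0$, $0<\inf\varphi_n'\le\sup\varphi_n'<\infty$, and
\begin{equation}\label{eq.phin}
|\varphi_n-\varphi|\le 1/n\qquad\mbox{on }[0,n].
\end{equation}
By the theory of uniformly parabolic equations \cite[Chapter V]{LSU}, the problem
\[
\partial_tu_n=\Delta\varphi_n(u_n)\ \mbox{ in }Q,\qquad u_n=g_n\ \mbox{ on }\Sigma,\qquad u_n(0)=u_{0,n}
\]
has a solution that is smooth in $\overline Q$, with $0\le u_n\le n$. Put $v_n=\varphi_n(u_n)$. Then $v_n\to v$ in $L^1(\Sigma)$, and the pair $(u_n,v_n)$ satisfies \eqref{eq.dual} with datum $u_{0,n}$.

\begin{prop}[Almost representation formula]\label{prop.arf}
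For a.e.\ $t\in(0,T')$ and a.e.\ in $B$,
\begin{equation}\label{eq.arf}
\big|\G u(t)-\G u_n(t)\big|\le h_n(t):=\G|u_0-u_{0,n}|+\int_0^t\PP|v-v_n|\ds+\frac tn .
\end{equation}
In particular $\G u_n\to\G u$ in $L^\infty(0,T';L^1(B))$.
\end{prop}
\proof Each $h_n(t)$ is excessive. By \eqref{eq.dual}, the functions $Y^\pm=\pm\G(u-u_n)-h_n$ belong to $W^{1,1}(0,T';L^1(B))$ and satisfy $Y^\pm(0)\le0$. Moreover
\[
\partial_tY^\pm=\pm(v_n-v)\pm\PP(v-v_n)-\PP|v-v_n|-\frac1n\le\pm(v_n-v)-\frac1n .
\]
We apply Proposition \ref{prop.mp} twice.

For $Y^+$ take $f=u-u_n$. Where $f>0$ we have $v\ge\varphi(u_n)\ge v_n-1/n$, so \eqref{eq.mp} holds. Since $v\ge0$, we have $\partial_tY^+\le v_n\le\varphi(n)+1$. This is case (ii).

For $Y^-$ take $f=u_n-u$. Where $f>0$ we have $v\le\varphi(u_n)\le v_n+1/n$, so \eqref{eq.mp} holds. Since $u\ge0$, we have $f\le n$. This is case (i).\qed

\subsection{Strong convergence and Kato's inequality}
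We recall two standard computations for classical solutions. First, any two smooth solutions $u_n,\hat u_n$ of $u_t=\Delta\varphi_n(u)$ satisfy, in the sense of distributions,
\begin{equation}\label{eq.katon}
\partial_t(u_n-\hat u_n)_+\le\Delta\big(\varphi_n(u_n)-\varphi_n(\hat u_n)\big)_+ .
\end{equation}
Second, for $k\ge0$ and $\ell>0$ set
\[
w_n=(u_n-k)_+,\qquad z_n=(v_n-\varphi_n(k))_+,\qquad\theta_n=\min\{z_n,\ell\}.
\]
Multiplying the equation by $\theta_n$ we get
\begin{equation}\label{eq.energy}
\partial_ta_n-\Delta b_n=-|\nabla\theta_n|^2,
\end{equation}
where
\[
a_n=\int_k^{k+w_n}\min\{\varphi_n(r)-\varphi_n(k),\ell\}\,{\rm d}r,\qquad b_n=\int_0^{z_n}\min\{r,\ell\}\,{\rm d}r .
\]
Note that $0\le a_n\le\ell w_n$ and $0\le b_n\le\ell z_n$. As $\ell\to0$, we have $a_n/\ell\to w_n$ and $b_n/\ell\to z_n$.

\begin{thm}[Approximation by classical solutions]\label{thm.approx}
In the setting of Section \ref{ssec.arf}, after changing $u$ on a null set of times,
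\[
u_n\to u\ \mbox{ in }C([0,T'];L^1_\loc(B)),\qquad v_n\to v\ \mbox{ in }L^1(Q).
\]
\end{thm}
\proof Proposition \ref{prop.arf} identifies the limit, so it remains to prove compactness.
\step{1}{Large values of $v_n$.} Multiply \eqref{eq.energy} by $\G1$, which is smooth, vanishes on $\partial B$ and solves $-\Delta\G1=1$. Integrate over $Q$, divide by $\ell$ and let $\ell\to0$. We obtain
\[
\iint_Qz_n\le C\int_Bw_n(0)+C\iint_\Sigma z_n ,
\]
and therefore
\begin{equation}\label{eq.tail}
\limsup_{n\to\infty}\iint_Q(v_n-\varphi_n(k))_+\le\varepsilon_k:=C\int_B(u_0-k)_++C\iint_\Sigma(\varphi(u)-\varphi(k))_+ .
\end{equation}
By dominated convergence, $\varepsilon_k\to0$ as $k\to\infty$. The choice $k=0$ shows that $v_n$ is bounded in $L^1(Q)$.

\step{2}{Translations in space.} Take $k=0$ in \eqref{eq.energy} and test with $0\le\eta\in C_c^\infty(B)$. This gives
\[
\iint_Q|\nabla\min\{v_n,\ell\}|^2\,\eta\le\ell\int_Bu_{0,n}\,\eta+\ell\iint_Qv_n|\Delta\eta|\le C_\eta\,\ell .
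\]
Use this with $\ell=\varphi(k)+1$, together with \eqref{eq.tail}. For $B'\Subset B$ and small $\rho$ we find
\[
\limsup_{n\to\infty}\ \sup_{|e|\le\rho}\int_0^{T'}\!\!\int_{B'}|v_n(t,x+e)-v_n(t,x)|\dx\dt\le2\varepsilon_k+C_{k,B'}\,\rho .
\]
So the left-hand side tends to zero with $\rho$.

Now apply \eqref{eq.katon} to $u_n$ and its translate, in both orders. For small $e$,
\[
\sup_{t}\int|u_n(t,\cdot+e)-u_n(t)|\,\eta\le\int|u_{0,n}(\cdot+e)-u_{0,n}|\,\eta+\iint|v_n(t,\cdot+e)-v_n(t)|\,|\Delta\eta| .
\]
If $j_\rho$ is a standard mollifier, it follows that for every $B'\Subset B$
\begin{equation}\label{eq.transl}
\lim_{\rho\to0}\ \limsup_{n\to\infty}\ \sup_{t\le T'}\|u_n(t)-j_\rho*u_n(t)\|_{L^1(B')}=0 .
\end{equation}

\step{3}{Convergence.} Fix a small $\rho$. On $B'$ we have $j_\rho*(u_n-u)=-(\Delta j_\rho)*\G(u_n-u)$. By Proposition \ref{prop.arf}, this tends to zero in $L^\infty(0,T';L^1(B'))$. Together with \eqref{eq.transl}, this shows that $u_n$ is a Cauchy sequence in $C([0,T'];L^1(B'))$, whose limit is $u$ for a.e.\ $t$.

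In particular $u_n\to u$ in measure on $Q$. By \eqref{eq.phin} and the continuity of $\varphi$, also $v_n\to v$ in measure. Hence $\min\{v_n,\varphi_n(k)\}\to\min\{v,\varphi(k)\}$ in $L^1(Q)$ for every $k$, and \eqref{eq.tail} gives $v_n\to v$ in $L^1(Q)$.\qed

\begin{thm}[Kato's inequality]\label{thm.kato}
Let $\varphi$ be continuous and nondecreasing, and let $u,\hat u$ be distributional solutions of \eqref{FE} in $(0,T)\times\Omega$. Then $u,\hat u\in C((0,T);L^1_\loc(\Omega))$. For all $0<t_0<t_1<T$ and $0\le\eta\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq.kato}
\int_\Omega(u-\hat u)_+(t_1)\,\eta\dx\le\int_\Omega(u-\hat u)_+(t_0)\,\eta\dx+\int_{t_0}^{t_1}\!\!\int_\Omega(v-\hat v)_+\,\Delta\eta\dx\dt .
\end{equation}
If the solutions have initial data in $L^1_\loc(\Omega)$, these are attained in $L^1_\loc(\Omega)$, and $t_0=0$ is allowed.
\end{thm}
\proof Since we may start from almost any time, it is enough to consider solutions with initial data. Around any point, choose a ball $B$ on which Lemma \ref{lem.dual} holds for both solutions, and use the same functions $\varphi_n$ for both. Theorem \ref{thm.approx} gives the continuity in time. It also allows us to pass to the limit in \eqref{eq.katon}, which proves \eqref{eq.kato} for $\eta$ supported in $B$. A partition of unity concludes the proof.\qed

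From now on we use the representative that is continuous in time.

\section{Good VS very fast diffusion. Local boundedness and continuity}\label{sec.reg}
In this section we assume that there are $0<m\le m'$ and $r_0\ge1$ such that $\varphi(r_0)>0$ and
\begin{equation}\label{H}\tag{H}
\left(\frac rk\right)^{m}\le\frac{\varphi(r)}{\varphi(k)}\le\left(\frac rk\right)^{m'}\qquad\mbox{for all }r\ge k\ge r_0 .
\end{equation}
Thus $\varphi$ may oscillate between the slow and the fast regime.

\begin{thm}[Local boundedness]\label{thm.bdd}
Assume \eqref{H}, and let $u$ be a distributional solution of \eqref{FE} in $(0,T)\times\Omega$. Suppose that
\[
u^{p-1}\big(u+\varphi(u)\big)\in L^1_\loc\qquad\mbox{for some $p\ge1$ with }\ p>p_c:=\frac{N(1-m)}2 .
\]
Then $u\in L^\infty_\loc$ and $\nabla\varphi(u)\in L^2_\loc$. When $m>m_c$ one can take $p=1$, so the conclusion holds for every distributional solution.
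\end{thm}
\proof We use De Giorgi's iteration, which Theorem \ref{thm.approx} makes available. Fix $(t_*,x_*)$ and set
\[
Q_j=\{|t-t_*|<\rho_j^2,\ |x-x_*|<\rho_j\},\qquad\rho_j=\rho(1+2^{-j}).
\]
We take $\rho$ so small that $\overline{Q_0}$ lies in a cylinder where Theorem \ref{thm.approx} applies.

Let $\sigma=2/N$ if $N\ge3$. If $N\le2$, take any $\sigma\in(0,1)$ with $\sigma>1-m$. In both cases $p\sigma>1-m$, and $H^1_0$ of a ball embeds into $L^{2/(1-\sigma)}$. Below, $C>1$ is independent of $j$ and of the levels.

\step{1}{Measure of the level sets.} Let $k\ge0$ and $\ell>0$, and set
\[
w=(u-k)_+,\qquad z=(v-\varphi(k))_+,\qquad\theta=\min\{z,\ell\},\qquad A=\iint_{Q_j}(w+z).
\]
Choose $\zeta\in C_c^\infty(Q_j)$ with $0\le\zeta\le1$, $\zeta=1$ on $Q_{j+1}$, and $|\zeta_t|+|\nabla\zeta|^2+|D^2\zeta|\le C4^j$. Test \eqref{eq.energy} with $\zeta^2$, once for the given $\ell$ and once in the limit $\ell\to0$. Then let $n\to\infty$, using Theorem \ref{thm.approx} and lower semicontinuity. Since $\theta^2\le\ell z$, we obtain
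\begin{equation}\label{eq.cacc}
\sup_t\int w\,\zeta^2\dx\le C4^jA,\qquad\iint|\nabla(\theta\zeta)|^2\le C4^j\ell A .
\end{equation}
Let now $r>k\ge r_0$ and $\ell=\varphi(r)-\varphi(k)$. Denote by $\omega(t)$ the measure of the slice at time $t$ of $\{u>r\}\cap Q_{j+1}$. On this set $w\ge r-k$ and $\theta\zeta=\ell$. So \eqref{eq.cacc} and Sobolev's inequality give
\[
\omega(t)\le \frac{C4^jA}{r-k},\qquad\int\omega(t)^{1-\sigma}\dt\le\frac{C4^jA}{\ell}.
\]
Combining the two,
\begin{equation}\label{eq.level}
\big|\{u>r\}\cap Q_{j+1}\big|\le\frac{C^{j+1}A^{1+\sigma}}{(\varphi(r)-\varphi(k))\,(r-k)^\sigma}.
\end{equation}

\step{2}{Iteration.} For $K\ge r_0$ let
\[
k_j=K(2-2^{-j}),\qquad I_j=\iint_{Q_j\cap\{u>k_j\}}u^{p-1}\big(u+\varphi(u)\big).
\]
Given $r\ge k_{j+1}$, apply \eqref{eq.level} with $k=(r+k_j)/2$. Since $k\ge k_j$ and $k\ge r/2$, we have $A\le Cr^{1-p}I_j$. Moreover $r-k\ge2^{-j-3}r$, and by \eqref{H}
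\[
\varphi(r)-\varphi(k)\ge\big(1-(k/r)^m\big)\varphi(r)\ge C^{-1}2^{-j}\varphi(r).
\]
Hence
\[
\big|\{u>r\}\cap Q_{j+1}\big|\le C^{j+1}I_j^{1+\sigma}\,\frac{r^{1-p-p\sigma}}{\varphi(r)} .
\]
Use this with $r=r_i:=2^{i}k_{j+1}$ for $i\ge0$. By \eqref{H}, $2r+\varphi(2r)\le C(1+r^{1-m})\varphi(r)$ for $r\ge r_0$. Therefore
\begin{align*}
I_{j+1}&\le\sum_{i\ge0}(2r_i)^{p-1}\big(2r_i+\varphi(2r_i)\big)\big|\{u>r_i\}\cap Q_{j+1}\big|\\
&\le C^{j+1}I_j^{1+\sigma}\sum_{i\ge0}r_i^{-p\sigma}\big(1+r_i^{1-m}\big)\le C^{j+1}I_j^{1+\sigma},
\end{align*}
because $p\sigma>1-m$ and $k_{j+1}\ge1$. Such a recursion forces $I_j\to0$ if $I_0$ is below a threshold that depends only on $C$ and $\sigma$. Since $I_0\to0$ as $K\to\infty$, for large $K$ we conclude that $u\le2K$ a.e.\ on $\bigcap_jQ_j$.

Finally, \eqref{eq.cacc} with $k=0$ and $\ell\ge\varphi(2K)$ shows that $\nabla v$ is square integrable near $(t_*,x_*)$.\qed

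\begin{cor}[Weyl's lemma for fast diffusion]\label{cor.weyl}
Let $0\le u\in L^1_\loc((0,T)\times\Omega)$ solve \eqref{FDE} in the sense of distributions. If $m>m_c$, then $u$ is locally H\"older continuous, and smooth on $\{u>0\}$. If $m\le m_c$, the same holds provided $u\in L^p_\loc$ for some $p>p_c$.
\end{cor}
\proof By Theorems \ref{thm.kato} and \ref{thm.bdd}, $u$ is locally bounded, continuous in time with values in $L^1_\loc$, and $\nabla u^m\in L^2_\loc$. Functions with these properties are bounded local weak solutions, which are locally H\"older continuous, see \cite{CD} and \cite[Appendix B]{DGV}. Where $u>0$ the equation is locally uniformly parabolic, so $u$ is smooth there.\qed

\begin{rem}[Sharpness of the exponents]\rm
Let $N\ge3$. When $m<m_c$, for a suitable $c>0$ the function $\big(c(T-t)/|x|^2\big)^{1/(1-m)}$ is an unbounded distributional solution. It belongs to $L^p_\loc$ for all $p<p_c$. Integrable solutions that stay unbounded also exist when $m=m_c$, see \cite{BrFr,VazLN}. In the other direction, Theorem \ref{thm.bdd} with $\varphi(u)=u^m$ and $m>1$ gives a new proof of the local boundedness in \cite{DK93}.
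\end{rem}

\section{Uniqueness}\label{sec.uniq}

\subsection{Weak dual solutions VS minimal ones}
Let $\LL$ satisfy \eqref{L} and have a bounded eigenfunction $\Phi_1>0$, with eigenvalue $\lambda_1$. Then $\Phi_1$ is an admissible weight. Examples are the Dirichlet Laplacian and the restricted, spectral and censored (for $s>1/2$) fractional Laplacians on smooth bounded domains.

Given $U_0\in L^1_{\Phi_1}$, we call $u\ge0$ a \emph{weak dual solution} of $u_t+\LL\varphi(u)=0$ with initial potential $U_0$ if $u,v\in L^1(0,T;L^1_{\Phi_1})$ and
\begin{equation}\label{WDS}\tag{WDS}
\G u(t)+\int_0^tv\ds=U_0\qquad\mbox{for a.e. }t\in(0,T).
\end{equation}
The solutions of \cite{BV16,BII,BF} correspond to $U_0=\G u_0$ with $0\le u_0\in L^1_{\Phi_1}$. Potentials of measures are allowed here as well.

\begin{thm}[Uniqueness of weak dual solutions]\label{thm.wds}
Let $\varphi$ be continuous, strictly increasing and unbounded. For every $U_0\in L^1_{\Phi_1}$ there is at most one weak dual solution. If $U_0=\G u_0$ with $0\le u_0\in L^1_{\Phi_1}$, there is exactly one, and it is an increasing limit of semigroup solutions.
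\end{thm}
\proof We compare with bounded solutions, as in Proposition \ref{prop.arf}.
\step{1}{Semigroup solutions.} Extend $\varphi$ as an odd function. By Brezis-Strauss \cite{BS}, for $g\in L^1(X)$ and $\delta>0$ the equation $w+\delta\LL\varphi(w)=g$ has a unique solution, and $g\mapsto w$ is an order preserving contraction of $L^1(X)$. By Crandall-Liggett \cite{CL}, the implicit Euler scheme then converges in $L^1(X)$ for all data in the closure of the domain of $\LL\varphi$. This closure contains every bounded $g$, because $\varphi^{-1}(J_\delta\varphi(g))\to g$.

Let $0\le u_0\in L^1_{\Phi_1}$ and $\overline u_n=\varphi^{-1}(n\Phi_1)$. Let $u_n$ be the semigroup solution with datum $u_{0,n}=\min\{u_0,\overline u_n\}$, and put $v_n=\varphi(u_n)$. Since $\LL\varphi(\overline u_n)=n\lambda_1\Phi_1\ge0$, the scheme preserves the bounds
\[
0\le u_n\le\overline u_n,\qquad 0\le v_n\le n\Phi_1 .
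\]
Applying $\G$ to the scheme and passing to the limit, we see that $u_n$ satisfies \eqref{WDS} with potential $\G u_{0,n}$. In particular $\int_Xu_n(t)\Phi_1\le\int_Xu_0\Phi_1$. The sequence $u_n$ is nondecreasing, and by monotone convergence its limit $u_\infty$ is a weak dual solution with potential $\G u_0$.

\step{2}{Lower bound.} Let $u$ be a weak dual solution with potential $U_0\ge\G u_0$. We claim that
\begin{equation}\label{eq.low}
\G u_\infty(t)\le\G u(t)\qquad\mbox{for a.e. }t .
\end{equation}
For $\varepsilon>0$ let $f=u_n-u-\varepsilon$ and $Y=\G f$. Then $Y(0)\le0$, and $\partial_tY=v-v_n\le0$ on $\{f>0\}$. On this set $\overline u_n>\varepsilon$, that is, $n\Phi_1>\varphi(\varepsilon)$. Hence $f\le M_0\Phi_1$ with $M_0=n\|\overline u_n\|_\infty/\varphi(\varepsilon)$. Case (i) of Proposition \ref{prop.mp} gives $Y\le0$. Let $\varepsilon\to0$ and then $n\to\infty$.

\step{3}{Upper bound.} Let now $U_0=\G u_0$. Take $f=u-u_n$ and $Y=\G f-\G(u_0-u_{0,n})$. Then $Y(0)=0$, and $\partial_tY=v_n-v$ is nonpositive on $\{f>0\}$ and at most $n\Phi_1$ everywhere. Case (ii) gives
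\[
\G u\le\G u_n+\G(u_0-u_{0,n}).
\]
Letting $n\to\infty$ and using \eqref{eq.low}, we get $\G u=\G u_\infty$. Hence $u=u_\infty$.

\step{4}{General potentials.} We use a time shift, as Pierre did in \cite{P82}. Let $u,\hat u$ have the same potential $U_0$. For a.e.\ $\tau$, the function $u(\tau+\cdot)$ is a weak dual solution with potential $\G u(\tau)\le U_0$. By Step 3 it is the solution $u_\infty$ with datum $u(\tau)$. So \eqref{eq.low} gives $\G u(\tau+t)\le\G\hat u(t)$, that is,
\[
\int_0^t\hat v\ds\le\int_0^{t+\tau}v\ds .
\]
Let $\tau\to0$ and exchange the roles of the two solutions. By \eqref{WDS} we obtain $\G u=\G\hat u$, and so $u=\hat u$.\qed

As a consequence, the estimates proved in \cite{BV16,BII,BF} for minimal weak dual solutions hold for all nonnegative weak dual solutions, whenever $\LL$ is as above.

\subsection{The Cauchy problem on the whole space}
We return to the Laplacian. We shall use the classical fact that a subharmonic function lying below a Green potential is nonpositive.

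\begin{lem}\label{lem.comp}
Let $B$ be a ball, and let $u,\hat u$ be distributional solutions in $(0,T)\times B$ with initial data $u_0\le\hat u_0$. If $\int_0^Tv\dt\le\G g$ for some $0\le g\in L^1(B)$, then $u\le\hat u$.
\end{lem}
\proof Let $Z(t)=\int_0^t(v-\hat v)_+\ds$. By Theorem \ref{thm.kato}, $0\le(u-\hat u)_+(t)\le\Delta Z(t)$. So $Z(t)$ is subharmonic and $0\le Z(t)\le\G g$. Hence $Z(t)=0$, and then $(u-\hat u)_+(t)=0$.\qed

\begin{thm}[Uniqueness for the Cauchy problem]\label{thm.cauchy}
Let $u,\hat u$ be distributional solutions of \eqref{FE} in $(0,T)\times\RR^N$.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=22pt]\itemsep1pt
\item Let $\varphi(u)=u^m$ with $0<m<1$. Then $u$ and $\hat u$ have initial traces. If these coincide, then $u=\hat u$.
\item Let $\varphi$ be general. Assume that $u$ and $\hat u$ have the same initial datum in $L^1_\loc(\RR^N)$. If $\varphi$ is strictly increasing and unbounded, it is enough that they have the same initial trace. Then $u=\hat u$, provided that
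\begin{equation}\label{eq.inf}
\liminf_{R\to\infty}\frac1{R^N}\int_0^t\!\!\int_{B_R}|v-\hat v|\dx\ds=0\qquad\mbox{for all }t<T .
\end{equation}
\end{enumerate}
\end{thm}
\proof We first prove (ii), and then reduce (i) to it.
\step{1}{The difference vanishes at the initial time.} We claim that, under the assumptions on the data in (ii),
\begin{equation}\label{eq.zero}
u(t)-\hat u(t)\to0\qquad\mbox{in $L^1_\loc(\RR^N)$ as }t\to0 .
\end{equation}
For data in $L^1_\loc$ this is part of Theorem \ref{thm.kato}. For a common trace $\mu$ we place one solution below both, following the strategy of \cite{DK88}.

Fix a ball $B$ and $T'<T$. For $\tau\in(0,T')$, let $u^\tau$ be the weak dual solution in $(\tau,T')\times B$ with datum $u(\tau)|_B$, given by Theorem \ref{thm.wds}. Applying $-\Delta$ to \eqref{WDS}, we see that it is a distributional solution with that datum. Lemma \ref{lem.comp} gives $u^\tau\le u$. In particular $u^{\tau'}(\tau)\le u^\tau(\tau)$ for $\tau'<\tau$, and the same lemma gives $u^{\tau'}\le u^\tau$ for $t\ge\tau$. Thus $u^\tau$ decreases to some $\underline u\le u$ as $\tau\downarrow0$.

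We have $\varphi(u^\tau)\le v\in L^1((0,T')\times B)$. Also $\G u(\tau)\to\G(\mu|_B)$ in $\mathcal D'(B)$, because $\G\psi$, extended by zero, belongs to $C_c(\RR^N)$ for every test function $\psi$. By dominated convergence, $\underline u$ is a weak dual solution with potential $\G(\mu|_B)$.

By Theorem \ref{thm.wds}, the same construction applied to $\hat u$ gives the same function $\underline u$. Therefore
\[
|u-\hat u|\le u+\hat u-2\underline u\qquad\mbox{in }(0,T')\times B .
\]
The three solutions on the right have trace $\mu$ in $B$, so \eqref{eq.zero} follows.

\step{2}{Proof of (ii).} Let $Z(t)=\int_0^t|v-\hat v|\ds$. Apply \eqref{eq.kato} in both orders and let $t_0\to0$. By \eqref{eq.zero},
\begin{equation}\label{eq.sub}
|u-\hat u|(t)\le\Delta Z(t)\qquad\mbox{in }\mathcal D'(\RR^N).
\end{equation}
So $Z(t)$ is nonnegative and subharmonic. By \eqref{eq.inf} and the mean value inequality, $Z(t)=0$. Then \eqref{eq.sub} gives $u(t)=\hat u(t)$.

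\step{3}{Proof of (i).} We use the test function of Herrero-Pierre \cite{HP}. Let $\eta_R=\chi(\cdot/R)^b$, where $\chi\in C_c^\infty(B_2)$, $0\le\chi\le1$, $\chi=1$ on $B_1$, and $b\ge2/(1-m)$ is an integer. Then $|\Delta\eta_R|\le CR^{-2}\eta_R^m$. By H\"older's inequality,
\begin{equation}\label{eq.HP}
\int g^m|\Delta\eta_R|\dx\le CR^{N(1-m)-2}\left(\int g\,\eta_R\dx\right)^m\qquad\mbox{for all }g\ge0 .
\end{equation}
Taking $g=u(t)$, we see that $y(t)=\int u(t)\eta_R\dx$ satisfies $|y'|\le C_Ry^m$. So $y$ is bounded near $t=0$, and $v\le1+u$ is locally integrable up to $t=0$. It follows that $u(t)$ converges in $\mathcal D'$ to a nonnegative Radon measure, and that \eqref{eq.int} holds.

Assume now that the two traces coincide. Then \eqref{eq.sub} holds, since its proof did not use \eqref{eq.inf}. Let
\[
S(t)=\sup_{0<s\le t}\int|u-\hat u|(s)\,\eta_R\dx<\infty .
\]
Since $|v-\hat v|\le|u-\hat u|^m$, \eqref{eq.sub} and \eqref{eq.HP} give $S(t)\le CtR^{N(1-m)-2}S(t)^m$. That is, $R^{-N}S(t)\le C(t/R^2)^{1/(1-m)}$. By H\"older's inequality again,
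\[
\frac1{R^N}\int_0^t\!\!\int_{B_R}|v-\hat v|\dx\ds\le Ct\left(\frac{S(t)}{R^N}\right)^m\le Ct\left(\frac t{R^2}\right)^{\frac m{1-m}}\longrightarrow0\qquad\mbox{as }R\to\infty .
\]
Hence \eqref{eq.inf} holds, and (ii) applies.\qed

\begin{rem}\rm
(i) For every $0\le u_0\in L^1_\loc(\RR^N)$ and every $0<m<1$, the solution of \eqref{FDE} constructed in \cite{HP} is the only nonnegative distributional one. When $m>m_c$, the existence theorem of \cite{DK88} shows that nonnegative distributional solutions are in one-to-one correspondence with nonnegative Radon measures.

(ii) Condition \eqref{eq.inf} holds if $\varphi(u)$ and $\varphi(\hat u)$ are integrable. It also holds if $u,\hat u$ are bounded and $u-\hat u$ is integrable, because $\varphi$ is uniformly continuous on bounded sets. For nonnegative solutions, Theorem \ref{thm.cauchy}(ii) therefore contains the Brezis-Crandall theorem \cite{BC79} and extends it to unbounded solutions.
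\end{rem}

\end{document}
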